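\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Xbar}{\overline{\mathsf{X}}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\map}{\mathfrak{m}}
\newcommand{\Maps}{\mathfrak{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Imag}{\operatorname{Im}}

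\title{\bf A spine bijection in every genus for\\ hyperbolic surfaces with a cohomology class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Budd, Meeusen and Zonneveld encoded genus-$0$ hyperbolic surfaces with a cusp by polytopes indexed by plane trees, so that the Weil--Petersson measure becomes Lebesgue measure.
We extend their theorem to every genus and to cone points of any angle below $2\pi$.
The polytopes of one-face maps parametrize pairs of a hyperbolic surface and a real cohomology class of comass norm less than one, and the measure is again Lebesgue measure.
In positive genus we also remove the cusp, using two-face maps and an explicit density. This includes closed surfaces.
As an application we compute the Weil--Petersson integral of the volume of the comass unit ball.
It is given by Mirzakhani's formula with the intersection numbers replaced by the Goulden--Jackson--Vakil numbers.
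\end{abstract}

\tableofcontents

\section{Introduction}

Bijections with labelled trees are a basic tool in the study of random planar maps, because they break a map into simple local pieces while recording distances \cite{BDG}.
In higher genus the tree becomes a map with one face \cite{CMS}, or with several faces if distances are measured from several points \cite{Miermont}.

This method has recently been carried over to hyperbolic surfaces with the Weil--Petersson measure.
Budd and Curien \cite{BC} encoded punctured spheres by labelled binary trees, using the spine of Bowditch--Epstein \cite{BE} and Penner \cite{Penner}.
Budd, Meeusen and Zonneveld \cite{BMZ} included geodesic boundaries.
Their main theorem identifies the moduli space of genus-$0$ surfaces with a distinguished cusp, up to a null set, with a finite union of polytopes carrying Lebesgue measure.
Zonneveld \cite{Zon} then removed the cusp, still in genus $0$.

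The polytopes of \cite{BMZ} make sense for one-face maps of genus $g$, but they then have $2g$ more dimensions than the moduli space.
We show that the extra dimensions describe a cohomology class on the surface.
Once this class is included, the theorem of \cite{BMZ} holds in every genus.
The class also selects a closed geodesic that can take over the role of the cusp.

\subsection{Main results}\label{sec:results}

Let $\LL=(L_1,\dots,L_n)$, where each entry is either a real number $L_i\ge0$ or $L_i=\rmi\theta_i$ with $0<\theta_i<2\pi$. Put $\theta_i=0$ if $L_i$ is real.
Let $\mathcal M_{g,n}(\LL)$ be the moduli space of complete oriented hyperbolic surfaces $\X$ of genus $g$ whose $i$th boundary is a funnel of length $L_i$ if $L_i>0$, a cusp if $L_i=0$, and a cone point of angle $\theta_i$ otherwise.
Cone points belong to $\X$. A funnel of length $L$ is an end that is isometric near infinity to an end of $\Hyp/(z\mapsto e^Lz)$.
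Without cone points, cutting off the funnels gives the usual moduli space of surfaces with geodesic boundary.
For every moduli space we assume $\sum_i\theta_i<2\pi(2g-2+n)$. In positive genus this only excludes $(g,n)=(1,0)$.

Let $\Xbar$ be the closed surface obtained by adding a point to each end.
The \emph{comass norm} of $h\in H^1(\Xbar;\R)$, which is dual to the stable norm, is
\[
\|h\|=\sup_c \frac{h(c)}{|c|},
\]
where $c$ runs over closed curves in $\X$ and $|c|$ is the length.
We study the space
\[
\mathcal N_{g,n}(\LL)=\{(\X,h):\X\in\mathcal M_{g,n}(\LL),\ \|h\|<1\}
\]
of dimension $2(4g-3+n)$.
It carries the measure $\nu=\Vol_\WP\otimes\,\rmd h$, where $\rmd h$ gives the lattice $H^1(\Xbar;\Z)$ covolume one.
In genus $0$ it is just $\mathcal M_{0,n}(\LL)$ with its Weil--Petersson measure.
All quotients are orbifolds, so volumes are divided by orders of automorphism groups. For example, $\mathcal M_{1,1}(0)$ has volume $\pi^2/12$.

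\paragraph{Bijection with an origin cusp.}
Let $\Maps^{(f)}_g(\LL)$ be the finite set of maps of genus $g$ with $f$ labelled faces, $n$ labelled \emph{boundary vertices} and any number of \emph{inner vertices} of degree $3$.
The boundary vertex $i$ is a \emph{funnel vertex} if $L_i>0$. The other boundary vertices must have degree $1$.
We number the half-edges at each vertex clockwise, and corner $j$ lies between half-edges $j$ and $j+1$.

For such a map $\map$, a point of the polytope $\A_\map(\LL)$ consists of the following labels.
\begin{itemize}
\item Each half-edge has an angle $\varphi$. At an inner vertex the three angles are positive with sum $\pi$. At boundary vertex $i$ they equal $\theta_i/2$. The two angles of each edge have sum less than $\pi$.
\item Each funnel vertex $i$ of degree $k$ has positive numbers $w_1,\dots,w_k,v_1,\dots,v_k$ with $\sum_jw_j=\sum_jv_j=L_i/2$.
\end{itemize}
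We equip it with the measure
\begin{equation}\label{eq:vol}
\Vol_\map=\prod_{\text{inner}}2\,\rmd\varphi_1\rmd\varphi_2\ \prod_{\text{funnel}}\ \prod_{j=1}^{k-1}2\,\rmd w_j\rmd v_j .
\end{equation}
For a tree and real $\LL$ these are the polytope and measure of \cite{BMZ}.
In the first theorem the extra cusp is called the \emph{origin}.

\begin{theorem}\label{thm:cusp}
For every $g\ge0$ there is a subset $\mathcal N^\circ\subset\mathcal N_{g,1+n}(0,\LL)$ of full measure and a bijection
\[
\mathsf{Spine}:\mathcal N^\circ\to\bigsqcup_{\map\in\Maps^{(1)}_g(\LL)}\A_\map(\LL)/\Aut(\map)
\]
that sends $\nu$ to $\Vol_\map$.
\end{theorem}

The case of $g=0$ and real $\LL$ is \cite[Theorem~1]{BMZ}.
The class $h$ can be read off from the labels.
Define the \emph{height} of half-edge $j$ at an inner vertex and at a funnel vertex, respectively, by
\begin{equation}\label{eq:height}
d_j=\log\sin\varphi_j,\qquad d_j=\sum_{i<j}(v_i-w_i)+\log(1-e^{-w_j}),
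\end{equation}
and by $d_1=0$ at the other vertices.
For a $1$-cycle $a$ of the graph of $\map$, let $a_j$ be its flow out of a vertex along half-edge $j$, and put
\begin{equation}\label{eq:H}
H_a=\sum_{\text{vertices}}\ \sum_j a_jd_j .
\end{equation}
Then $h(a)=H_a$.

\paragraph{Bijection without an origin.}
For a map with two faces let $\ell=H_a$, where $a$ is the oriented boundary of the first face.
Exchanging the faces changes the sign of $\ell$.

\begin{theorem}\label{thm:closed}
For every $g\ge1$ and $n\geq0$ there is a subset $\mathcal N^\circ\subset\mathcal N_{g,n}(\LL)$ of full measure and a bijection
\[
\mathsf{Spine}:\mathcal N^\circ\to\bigsqcup_{\map\in\Maps^{(2)}_{g-1}(\LL)}
\bigl\{(\lambda,\tau,r):\lambda\in\A_\map(\LL),\ \ell(\lambda)>0,\ \tau\in\R/\ell\Z,\ 0<r<1\bigr\}/\Aut(\map)
\]
that sends $\nu$ to $\ell\,r^{2g-1}\,\rmd r\,\rmd\tau\,\rmd\!\Vol_\map$.
\end{theorem}

Here $r=\|h\|$, while $\ell$ and $\tau$ are the length and twist of the unique simple closed geodesic at which the supremum defining $\|h\|$ is attained.

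\paragraph{Volumes.}
The two bijections determine the total mass
\[
W_{g,n}(\LL)=\nu\bigl(\mathcal N_{g,n}(\LL)\bigr)=\int_{\mathcal M_{g,n}(\LL)}\Vol\{h:\|h\|<1\}\;\rmd\!\Vol_\WP(\X).
\]
Put $\Sh(x)=\sinh(x/2)/(x/2)$ and, for $2g-3+m\ge0$,
\begin{equation}\label{eq:gjv}
\langle\tau_{d_1}\cdots\tau_{d_m}\rangle_g=[s_1^{d_1}\cdots s_m^{d_m}z^{2g}]\ (s_1+\dots+s_m)^{2g-3+m}\prod_{i=1}^m\Sh(zs_i).
\end{equation}
This vanishes unless $\sum_id_i=4g-3+m$. We extend the bracket multilinearly.
These are the numbers that Goulden, Jackson and Vakil \cite{GJV} extracted from the top-degree part of one-part double Hurwitz numbers.

Call $B\subset\{1,\dots,n\}$ a \emph{block} if it is a singleton, or if it is a possibly empty set of cone points with
\[
\theta_B:=2\pi-\sum_{i\in B}(2\pi-\theta_i)>0 .
\]
Put $x_B=L_i^2/2$ if $B=\{i\}$ and $x_B=-\theta_B^2/2$ otherwise. The two expressions agree for a single cone point. Define
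\begin{equation}\label{eq:times}
T_B=\sum_{d\ge0}t_d(B)\,\tau_d,\qquad t_d(B)=(-1)^{|B|-1}\frac{x_B^{\,d+|B|-1}}{(d+|B|-1)!},
\end{equation}
except that $t_0(\emptyset)=t_1(\emptyset)=0$.

\begin{theorem}\label{thm:volume}
Suppose that $g\ge1$, or that $g=0$ and some $L_i=0$. Then
\begin{equation}\label{eq:volume}
W_{g,n}(\LL)=\sum_{\Pi}\Bigl\langle e^{T_\emptyset}\prod_{B\in\Pi}T_B\Bigr\rangle_g ,
\end{equation}
where $\Pi$ runs over the partitions of $\{1,\dots,n\}$ into non-empty blocks.
\end{theorem}

If no two cone angles add up to more than $2\pi$, only singletons occur.
Then $W_{g,n}$ is a rational homogeneous polynomial of degree $4g-3+n$ in $\pi^2,L_1^2,\dots,L_n^2$.
In that case, replacing \eqref{eq:gjv} by the intersection numbers of $\psi$-classes turns \eqref{eq:volume} into Mirzakhani's formula for the Weil--Petersson volume \cite{Mir07}.

\begin{corollary}\label{cor:closed}
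Let $Z(r)=\frac{\sqrt r}{\sqrt2\,\pi}J_1(2\pi\sqrt{2r})$. For closed surfaces of genus $g\ge2$,
\[
W_{g,0}=(2g-3)!\ \operatorname*{Res}_{y=0}\ [z^{2g}]\Bigl(\frac1z\int_{y-z/2}^{y+z/2}Z(r)\,\rmd r\Bigr)^{2-2g}\ \in\ \mathbb Q\,\pi^{8g-6}.
\]
\end{corollary}

For example,
\[
W_{1,1}(L)=\frac{(L^2+4\pi^2)^2}{192},\qquad W_{2,0}=\frac{529\,\pi^{10}}{10800}.
\]
The corresponding Weil--Petersson volumes are $(L^2+4\pi^2)/48$ and $43\pi^6/2160$.
So the comass unit ball has mean area $\pi^2+L^2/4$ on a random one-holed torus, and mean volume $529\pi^4/215$ on a random closed surface of genus $2$.

\subsection{Discussion}

\paragraph{Relation with earlier bijections.}
The tiles, the labels $(\varphi,w,v)$, the comparison with shear coordinates and the use of inclusion--exclusion all come from \cite{BMZ}.
Zonneveld \cite{Zon} introduced the Busemann function of a closed geodesic as a substitute for the distance to a cusp.
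His paper also announces forthcoming work on cone points in genus $0$ in the presence of a cusp, which would overlap with the case $g=0$ of Theorem~\ref{thm:cusp}.
For cusped surfaces, related constructions in which horocycles are rescaled along loops are the broken hyperbolic structures of Papadopoulos and Penner \cite{PP} and the quasi-periodic Epstein--Penner construction of Lam and Lutz \cite{LL}.

\paragraph{Stable norms.}
We borrow the language of calibrated curves from weak KAM theory \cite{Fathi}; see \cite{Massart} for minimizing curves in rational homology classes on surfaces.
Theorem~\ref{thm:closed} needs the fact that almost every class is maximal on a closed geodesic.
This is an analogue of Thurston's theorem on the facets of the stretch norm \cite[Theorem~10.1]{Thurston}, and we prove it with the counting argument of Birman and Series \cite{BS}.
Theorem~\ref{thm:volume} may be compared with Mirzakhani's integral of the volume of the unit ball of measured laminations \cite{Mir08}.

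\paragraph{What is not covered.}
In positive genus the moduli space itself is the locus $h=0$, and the equations $H_a=0$ are not linear.
So we do not obtain polytopes for the Weil--Petersson volumes themselves, a question raised in \cite{Zon}.
We also do not treat spheres with cone points and no cusp.

\section{Spine bijection for surfaces with a cohomology class}\label{sec:spine}

We first construct a distance function that has periods $h$. We then describe its cut locus and the inverse construction.

\subsection{Distance functions with periods}

Fix $\X$ and $h$.
Let $K_0\subset\X$ be a compact set containing the cone points, whose complement consists of neighbourhoods of the ends bounded by horocycles or equidistant curves.
Represent $h$ by a smooth closed $1$-form $\eta$ that is supported in the interior of $K_0$ and vanishes near the cone points.
For a path $c$ put $A(c)=|c|-\int_c\eta$.

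A \emph{potential} is a locally $1$-Lipschitz multivalued function $F=f+\int\eta$, where $f$ is single-valued.
Equivalently, every path $c$ from $x$ to $y$ has non-negative \emph{defect} $A(c)+f(x)-f(y)$.
A closed curve has defect $|c|-h(c)$ for every potential.
A unit-speed path of defect zero is \emph{calibrated}.
A calibrated path is called a \emph{ray} if it is defined on $(-\infty,0]$ and a \emph{line} if it is defined on $\R$.

Limits and concatenations of calibrated paths are calibrated.
A calibrated path is locally length-minimizing. So it is a geodesic, and it has no cone point in its interior because the cone angles are less than $2\pi$.
Since it has no corners, we have:
\begin{itemize}
\item[$(*)$] If $x$ is an interior point of a calibrated path, then every calibrated path that starts or ends at $x$ has the same velocity there.
\end{itemize}

\begin{lemma}\label{lem:compact}
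Suppose $\|h\|\le1$.
\begin{enumerate}
\item There is a constant $C$ with $A(c)\ge(1-\|h\|)|c|-C$ for all paths $c$. For compact $Y\neq\emptyset$, the function $f_Y(x)=\inf\{A(c):c\text{ runs from }Y\text{ to }x\}$ defines a potential. It satisfies $f_Y\ge-C$ and tends to $+\infty$ in every end.
\item If $\|h\|=1$, every potential has a bounded line.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the part of $c$ between its first and last visits to $K_0$ and close it by a path of bounded length. This gives $\int_c\eta\le\|h\||c|+C$.
The part of a path after its last visit to $K_0\cup Y$ contributes its full length to $A$, so $f_Y(x)\ge d(x,K_0\cup Y)-C$.
Defects are non-negative by the definition of $f_Y$.

For the second part take closed curves $c_k$ with $h(c_k)/|c_k|=1-\varepsilon_k\to1$.
An excursion outside $K_0$ that is longer than $\partial K_0$ can be replaced by a shorter path along $\partial K_0$ without changing $h(c_k)$.
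So we may assume that the $c_k$ lie in one compact set.
Parametrize $c_k$ periodically. By averaging, for every $T$ it has a segment of length $T$ and defect at most $\varepsilon_kT$.
Choose $T_k\to\infty$ with $\varepsilon_kT_k\to0$ and apply the Arzel\`a--Ascoli theorem.
\end{proof}

For a non-zero vector $u=(\alpha,\beta)\in\R^2$ let
\[
b_u(z)=\log\frac{|\alpha z+\beta|^2}{\Imag z},\qquad z\in\Hyp .
\]
This is a Busemann function. It increases at unit speed along the geodesics issuing from the ideal point $-\beta/\alpha$.
A \emph{source} of a potential $F$ is an open set $U$ of one of two kinds:
\begin{itemize}
\item a horoball around the origin, on which $F$ is a Busemann function of that cusp;
\item a collar of an oriented non-separating simple closed geodesic $\gamma$, on which $F$ lifts to a Busemann function of the backward endpoint of $\gamma$.
\end{itemize}
We call $F$ a \emph{distance function} with source $U$ if every point is the end of a ray, and if for every compact $K$ there is a $T$ such that all rays ending in $K$ lie in $U$ at all times before $-T$.
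Inside $U$ the calibrated paths are the gradient lines, so $U$ may be shrunk at will.

\begin{proposition}\label{prop:distance}
Up to a constant, $(\X,h)$ has at most one distance function with source at the origin, and at most one with a geodesic source.
The first exists if and only if $\|h\|<1$. The second can exist only if $\|h\|=1$.
\end{proposition}

\begin{proof}
If a potential exists then $\|h\|\le1$.
For a source at the origin every ray comes from the cusp. So there is no bounded line, and $\|h\|<1$ by Lemma~\ref{lem:compact}.
For a geodesic source, $\gamma$ has defect zero, so $\|h\|=1$.
Any closed curve of defect zero is a periodic line and hence a multiple of $\gamma$. Thus $\gamma$ is determined by $(\X,h)$.

Let $F,F'$ be distance functions of the same kind, normalized to agree on a common source.
The single-valued function $F-F'$ is non-decreasing along the rays of $F$. So $F\ge F'$, and by symmetry $F=F'$.

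Now let $\|h\|<1$. Choose a horoball $U$ around the origin at distance more than $C$ from $K_0$.
Then every path from $\partial U$ to itself has $A\ge0$, so $f_{\partial U}$ vanishes on $\partial U$.
Define a potential by $f=f_{\partial U}$ outside $U$ and $f=-d(\cdot,\partial U)$ inside.
By Lemma~\ref{lem:compact}, minimizing sequences for $f_{\partial U}(x)$ have bounded length, so the infimum is attained.
A minimizer, preceded by a gradient line in $U$, is a ray ending at $x$.
Finally, a calibrated path of length $t$ from a point outside $U$ to $x$ satisfies $(1-\|h\|)t-C\le f(x)+C$, which bounds $t$.
\end{proof}

The existence of geodesic sources is the subject of Section~\ref{sec:noorigin}.

\subsection{The spine and its tiling}

Let $F$ be a distance function.
Its \emph{spine} $\Sigma$ consists of the cone points and the points at which at least two rays end.
Let $\overline\Sigma\subset\Xbar$ be the union of $\Sigma$ with the points added to the ends other than the origin.

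We use two kinds of tiles.
A \emph{kite} is the double of a triangle with angles $(\varphi,\varphi',0)$ along the side opposite to the third vertex. We call this ideal vertex the apex.
A \emph{wedge} is a copy of $\{z\in\Hyp:0\le\operatorname{Re}z\le1\}$, with apex $\infty$.

\begin{lemma}\label{lem:spine}
The set $\overline\Sigma$ is a finite graph with geodesic edges.
As a ribbon graph it has genus $g$ and one face if the source is the origin, and genus $g-1$ and two faces if the source is a geodesic $\gamma$.
The surface $\X$, with $\gamma$ removed in the second case, is tiled by one kite for each edge and at most one wedge for each corner at a funnel.
On each triangle and wedge, $F$ is a Busemann function of the apex.
\end{lemma}

\begin{proof}
Shrink $U$ slightly and put $\Gamma=\partial U$.
A ray ending outside $U$ crosses $\Gamma$ exactly once.

Let $x\notin U$.
The rays ending at $x$ form a compact set, because their lengths beyond $\Gamma$ are bounded.
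Each is isolated, because nearby rays develop to geodesics with the same backward endpoint, and these do not meet.
So there are finitely many.
Continue the Busemann function of the source along one of them.
In polar coordinates $(\rho,\psi)$ at $x$, with $\psi$ measured from the backward direction of that ray, it equals
\begin{equation}\label{eq:local}
F(x)+\log(\cosh\rho-\sinh\rho\cos\psi),\qquad|\psi|\le\pi .
\end{equation}
Since $F$ is $1$-Lipschitz along the neighbouring geodesics from the source, \eqref{eq:local} is an upper bound for $F$ near $x$.
By compactness every ray ending near $x$ is close to a ray ending at $x$, so one of these bounds is an equality.
As \eqref{eq:local} increases with $|\psi|$, it follows that $F$ equals \eqref{eq:local} near $x$, with $\psi$ the angle to the nearest ray.

Consequently, if $x\notin\Sigma$ then $F$ is a Busemann function near $x$ and the ray continues through $x$.
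If $x\in\Sigma$, then near $x$ the spine consists of the bisectors of the sectors between consecutive rays.
So $\Sigma$ is a closed, locally finite geodesic graph. Its vertices have degree at least $3$, except for the cone points, which have degree at least $1$.

Following rays backwards shows that the dense set $\X\setminus\Sigma$ is connected.
If $\Sigma$ had infinitely many edges, then $\overline\Sigma$ would contain finite subgraphs with arbitrarily many independent cycles, because only finitely many vertices have degree less than $3$.
More than $2g$ independent cycles would disconnect $\Xbar$. Hence $\Sigma$ is finite.

The rays arriving on one side of an edge develop to geodesics from one ideal point.
Their angle with the edge is strictly monotone, so the edge is not a closed curve without vertices.
They sweep out a triangle, whose angle at an end of the edge is zero exactly if that end is at infinity.
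The edge bisects the two rays at each of its points, so its two triangles form a kite.

The triangles account for finitely many open intervals of $\Gamma$. A ray ending at a vertex lies between two adjacent ones.
Every other ray continues forever and leaves every compact set, so it runs into an end other than the origin.
These infinite rays do not fill a component of $\Gamma$, since otherwise $\X$ would be a cylinder or $\gamma$ would separate.
So they form finitely many closed intervals, possibly points. Each is flanked by two triangles whose edges run into the same end.
In particular every end other than the origin receives an edge.
A non-degenerate interval sweeps out a wedge, which has infinite area and therefore runs into a funnel.

Finally, the rays identify $\Xbar\setminus\overline\Sigma$ with a disc around the origin or an annulus around $\gamma$.
Since $\gamma$ does not separate, $\overline\Sigma$ is connected and has the stated type.
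\end{proof}

\subsection{Labels}\label{sec:labels}

We label each half-edge by the corresponding angle $\varphi$ of its triangle.
The two angles of an edge have sum less than $\pi$.
The angles at a vertex add up to $\pi$ at a smooth point and to $\theta_i/2$ at boundary $i$.
At a cusp we also record the widths of the kites along the horocycle of length one.

At a funnel of length $L$ and degree $k$, develop the end onto a neighbourhood of the positive real axis, with holonomy $z\mapsto e^Lz$.
In clockwise order the edges end at points $x_j\le x_{j+1}$, $j\in\Z$, with $x_{j+k}=e^Lx_j$.
In corner $j$ we have $F=b_{u_j}$, and we choose the sign of $u_j=(\alpha_j,\beta_j)$ so that
\[
P(x):=\alpha_jx+\beta_j>0\qquad\text{on }[x_j,x_{j+1}].
\]
Near edge $j$ we have $F=\min(b_{u_{j-1}},b_{u_j})$. Hence $P$ is continuous at $x_j$ and $\alpha_{j-1}>\alpha_j$.
So $P$ is positive and concave on $(0,\infty)$, which forces all $\alpha_j>0$.
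The class $h$ vanishes around the funnel, so $u_{j+k}=(e^{-L/2}\alpha_j,e^{L/2}\beta_j)$.
Therefore the $k$-periodic sequences
\begin{equation}\label{eq:wv}
w_j=\log\frac{\alpha_{j-1}}{\alpha_j}>0,\qquad v_j=\log\frac{P(x_{j+1})}{P(x_j)}\ge0
\end{equation}
both have sum $L/2$ over a period.

Conversely, such sequences determine the $\alpha_j$ and the $P(x_j)$ up to two constants, and then
\[
x_j=\sum_{i<j}\frac{P(x_{i+1})-P(x_i)}{\alpha_i},
\]
which converges geometrically.
The two constants amount to rescaling $z$ and shifting $F$.
By concavity the points $\xi_j=-\beta_j/\alpha_j$ are negative and decreasing.
So the geodesics from $\xi_j$ to $x_j$ and to $x_{j+1}$ are nested semicircles.
They cut a neighbourhood of the positive axis into tips of kites and ends of wedges.
Thus every choice of $(w,v)$ describes exactly one way of gluing the tiles into a funnel of length $L$ on which $F$ is single-valued.

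Next we compute the periods of $F$.
Let $p$ be a point of an edge $\{b_u=b_{u'}\}$ at which the rays arrive at angle $\varphi$. Then
\[
b_u(p)+\log\sin\varphi=\log|\det(u,u')| ,
\]
as one checks for $u=(1,0)$ and $u'=(1,-1)$.
At a funnel $\det(u_{j-1},u_j)=P(x_j)(\alpha_{j-1}-\alpha_j)$.
So at both inner vertices and funnel vertices the heights \eqref{eq:height} satisfy
\begin{equation}\label{eq:det}
d_j=\log|\det(u_{j-1},u_j)|+\text{const},
\end{equation}
where $F=b_{u_j}$ in corner $j$ and the constant depends only on the vertex and the branch of $F$.
Adding a constant to $F$ adds the same constant to $\log|\det|$.
Continuing $F$ along a cycle $a$ of the spine therefore gives $h(a)=H_a$.

We call the spine \emph{generic} if its smooth vertices have degree $3$, its cusps and cone points have degree $1$, and all $v_j>0$.
Its labels then form a point of $\A_\map(\LL)$.

\subsection{The inverse construction}

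\begin{proposition}\label{prop:glue}
The labelled spine gives a bijection from the pairs $(\X,h)$ that have a source at the origin and a generic spine to the one-face maps $\map$ with a point $\lambda\in\A_\map(\LL)$.
It also gives a bijection from the pairs that have a geodesic source and a generic spine to the two-face maps with a point $\lambda$ such that $\ell(\lambda)>0$ and a twist $\tau\in\R/\ell\Z$.
All objects are taken up to isomorphism.
\end{proposition}

\begin{proof}
Given $(\map,\lambda)$, take a kite for each edge and a wedge for each corner at a funnel vertex.
Give each triangle and wedge a Busemann function of its apex, symmetrically on each kite.
At an inner vertex or cone point, glue the half-infinite sides starting from the vertex. The total angle is $2\pi$ or $\theta_i$.
At a cusp, glue the two sides of the kite symmetrically.
At a funnel, glue as in Section~\ref{sec:labels}.
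The Busemann functions fit together into a multivalued function $F$ that is single-valued around each vertex and has periods $H_a$.

Develop the triangles and wedges of one face with their common apex at $\infty$.
They lie in adjacent vertical strips, and $F=-\log\Imag z$.
The holonomy of the face is an affine map that shifts the strips, with dilation factor $e^{\pm H_a}$, where $a$ is the boundary of the face.

If there is one face, then $a=0$ as a cycle. The holonomy is a non-trivial translation, so the apex is a cusp, which we take as the origin.

If there are two faces and $\ell>0$, the strips of each face accumulate on the axis of its holonomy.
Completing the metric adds a closed geodesic of length $\ell$ to each face, along which $F$ varies at unit speed.
The periods of $F$ along these two oriented boundaries are opposite.
So after gluing them with any twist $\tau$, the directions in which $F$ increases agree. Then $F$ extends over the resulting geodesic $\gamma$ as a Busemann function of its backward endpoint.

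In both cases we obtain a complete surface $\X$ with the required boundaries, and a potential $F$ for a class $h\in H^1(\Xbar;\R)$.
Near a point of the graph, $F$ has the form \eqref{eq:local} with $|\psi|<\pi$, so no calibrated path starts there.
Elsewhere the calibrated paths are the vertical lines and $\gamma$.
Hence $F$ is a distance function, its spine is $\map$, and its labels are $\lambda$.
By the uniqueness in Proposition~\ref{prop:distance}, this is the labelled spine of $(\X,h)$.
Conversely, Lemma~\ref{lem:spine} and Section~\ref{sec:labels} show that every pair with a generic spine is recovered by this gluing.
\end{proof}

We write $\mathsf{Glue}$ for this construction.
The tiles and gluing isometries depend analytically on the labels, and hence so do the marked surface and the class $h$.
The twist is measured from any zero that depends smoothly on $\lambda$. The measure $\rmd\tau$ does not depend on that choice.

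\section{Weil--Petersson Poisson structure and measure}\label{sec:poisson}

\subsection{Holonomy and shear coordinates}\label{sec:background}

The holonomy of $\X$ is a representation in $\mathrm{PSL}(2,\R)$ of the fundamental group of $\X$ minus its cone points.
It has no infinitesimal centralizer.
Indeed, a centralizer would give a Killing field that rotates every end and cone point and whose zeros all have index $1$. This contradicts $2g-2+n>0$ by the Poincar\'e--Hopf theorem.
The same argument applies to subsurfaces with geodesic boundary.
The holonomy is also irreducible over $\mathbb C$. It does not lie in a rotation group, and it fixes no ideal point because it is either non-elementary Fuchsian or contains a non-trivial rotation.

We use the following standard facts.
\begin{enumerate}
\item[(F1)] Holonomy is a local homeomorphism from Teichm\"uller space to the manifold of irreducible representations with the given boundary conjugacy classes, modulo conjugation. This is the Ehresmann--Thurston principle \cite{CEG}; see \cite{Mondello} for cone points. The manifold has dimension $6g-6+2n$, and local coordinates can be chosen among traces of closed curves.
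\item[(F2)] These manifolds are symplectic leaves of Goldman's Poisson bracket, and the Weil--Petersson form is the pull-back of their symplectic form. Restriction to a subsurface is a Poisson map. The Hamiltonian flow of the length of a simple closed geodesic is the unit-speed twist, which fixes the normalization \cite{Goldman,GHJW}. In the presence of cone points we take this pull-back as the definition of the Weil--Petersson form.
\item[(F3)] Fix an ideal triangulation, and choose a fixed point in $\mathbb{CP}^1$ for the holonomy of each puncture. If an arc is adjacent to the clockwise triangles $(p_1,p_2,p_3)$ and $(p_2,p_1,p_4)$, with vertices represented by vectors, its \emph{shear} is
\begin{equation}\label{eq:shear}
z=\log\Bigl(-\frac{\det(p_1,p_3)\det(p_2,p_4)}{\det(p_2,p_3)\det(p_1,p_4)}\Bigr).
\end{equation}
Traces are Laurent polynomials in the $e^{z/2}$. Up to an overall sign, their Goldman brackets are given by the bivector
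\begin{equation}\label{eq:fock}
\frac12\sum_{\text{triangles}}\bigl(\partial_{z_1}\wedge\partial_{z_2}+\partial_{z_2}\wedge\partial_{z_3}+\partial_{z_3}\wedge\partial_{z_1}\bigr),
\end{equation}
where $z_1,z_2,z_3$ are the shears of the sides in clockwise order \cite{Fock,CP}. See \cite[Section~3.1]{BMZ} for the normalization.
\end{enumerate}
The last statement is an identity of Laurent polynomials, so it also holds for complex shears.
Overall signs of brackets do not affect measures.

\begin{lemma}\label{lem:null}
The pairs in $\mathcal N_{g,1+n}(0,\LL)$ with a non-generic spine form a null set.
So do the pairs in $\mathcal N_{g,n}(\LL)$ for which $(\X,h/\|h\|)$ has a geodesic source and a non-generic spine.
\end{lemma}

\begin{proof}
A smooth vertex of degree $k$ carries $k-1\le2k-4$ free labels.
A cusp or cone point carries $k-1\le2k-2$.
A funnel with a prescribed set of vanishing $v_j$ carries at most $2k-2$.
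Equality holds everywhere exactly for generic spines.
By Euler's formula the upper bounds add up to $8g-4+2n$ for one face. For two faces they add up to $8g-8+2n$, and there are two more parameters $\tau$ and $\|h\|$.
In each case the total is the dimension of the space of pairs.
There are finitely many combinatorial types, and for each the holonomy and $h$ are smooth functions of the parameters. The claim follows from (F1).
\end{proof}

\subsection{The Poisson structure on the polytopes}

Give $\A_\map(\LL)$ the constant Poisson bivector
\begin{equation}\label{eq:bivector}
\frac12\sum_{\text{inner}}\sum_{j=1}^3\partial_{\varphi_j}\wedge\partial_{\varphi_{j+1}}
+\frac12\sum_{\text{funnel}}\sum_{j=1}^k(\partial_{v_j}-\partial_{v_{j-1}})\wedge\partial_{w_j}.
\end{equation}
We have $\{\varphi_1,\varphi_2\}=\frac12$ and $\{v_j,w_1+\dots+w_i\}=\frac12\delta_{ij}$ for $i,j<k$.
So the bivector is non-degenerate, and its Liouville measure is $\Vol_\map$.

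Let $\X'$ be the glued surface if $\map$ has one face, and the surface cut along $\gamma$ if it has two.
Triangulate $\X'$ by one arc dual to each edge of $\map$, and one arc for each corner at a boundary vertex, joining that vertex to the puncture of the face.
There is one triangle for each inner vertex and one for each half-edge at a boundary vertex.
As fixed points we take the apex for a face, the point $\infty$ of Section~\ref{sec:labels} for a funnel, and the developed cusp or cone point otherwise.

The triangle at half-edge $j$ of a vertex has clockwise vertices $(u_{j-1},u_j,p)$.
Here $p=u_{j+1}$ at an inner vertex, and $p$ represents the chosen fixed point at a boundary vertex.
Define the \emph{half-shear}
\[
s_j=\log\Bigl|\frac{\det(u_{j-1},p)}{\det(u_j,p)}\Bigr|.
\]
By \eqref{eq:shear}, the real part of the shear of a dual arc is the sum of its two half-shears.

At a cusp or cone point, $u_1$ is the image of $u_0$ under the holonomy and $p$ is an eigenvector.
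So the ratio of determinants is an eigenvalue and is constant on the polytope. The shear of the corner arc is constant for the same reason.
All other determinants are real, so all shears have constant imaginary part.

At the other vertices \eqref{eq:wv}, \eqref{eq:det} and \eqref{eq:shear} give
\[
s_j=d_{j-1}-d_{j+1}\quad\text{(inner)},\qquad s_j=w_j\quad\text{(funnel)},
\]
and
\begin{equation}\label{eq:linear}
d_{j+1}-d_j=-(s_j+s_{j+1}+y_j).
\end{equation}
Here $y_j$ is the shear of the arc in corner $j$ at a funnel, and $y_j=0$ at an inner vertex.
The first part of the next proposition is the computation of \cite[Section~3.3]{BMZ}. The other two parts account for the cycles of the map.

\begin{proposition}\label{prop:brackets}
Let $a,b$ be cycles of the graph of $\map$.
\begin{enumerate}
\item The brackets of the shears under \eqref{eq:bivector} are those of \eqref{eq:fock}.
\item We have $\{s_j,H_a\}=a_j/2$ for every half-edge, and $H_a$ commutes with all shears.
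\item Up to a universal sign, $\{H_b,H_a\}$ is the intersection number of $b$ and $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
At an inner vertex,
\[
\{s_j,s_{j+1}\}=\tfrac12(\cot\varphi_1\cot\varphi_2+\cot\varphi_2\cot\varphi_3+\cot\varphi_3\cot\varphi_1)=\tfrac12 .
\]
At a funnel, $y_j=-v_j+\log(1-e^{-w_j})-\log(e^{w_{j+1}}-1)$. So in the coordinates $(s,y)$,
\[
\partial_{v_j}=-\partial_{y_j},\qquad
\partial_{w_j}=\partial_{s_j}-\partial_{y_{j-1}}+\frac{\partial_{y_j}-\partial_{y_{j-1}}}{e^{w_j}-1},
\]
and hence
\[
(\partial_{v_j}-\partial_{v_{j-1}})\wedge\partial_{w_j}
=\partial_{s_j}\wedge\partial_{y_j}+\partial_{y_j}\wedge\partial_{y_{j-1}}+\partial_{y_{j-1}}\wedge\partial_{s_j}.
\]
These are the terms of \eqref{eq:fock} for the corresponding triangles.
The triangle at a vertex of degree one is self-folded and contributes zero. This proves the first part.

At a vertex write $a_j=m_{j-1}-m_j$, which is possible because $\sum_ja_j=0$.
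By \eqref{eq:linear}, the vertex contributes
\[
G=\sum_jm_j(d_{j+1}-d_j)=-\sum_jm_j(s_j+s_{j+1}+y_j)
\]
to $H_a$.
At an inner vertex $G=\sum_jm_js_{j+2}$, so $\{s_j,G\}=\frac12(m_{j-1}-m_j)=a_j/2$.
At a funnel,
\begin{align*}
\{s_j,G\}&=\tfrac12(\partial_{y_j}-\partial_{y_{j-1}})G=a_j/2,\\
\{y_j,G\}&=\tfrac12(\partial_{s_{j+1}}-\partial_{s_j}+\partial_{y_{j-1}}-\partial_{y_{j+1}})G=0 .
\end{align*}
At a cusp or cone point $a_1=0$.
The two halves of an edge have opposite flows, so the sum of their half-shears commutes with $H_a$. This proves the second part.

Now write $b_j=m'_{j-1}-m'_j$. The second part and \eqref{eq:linear} give
\[
\{H_b,H_a\}=-\sum_{\text{vertices}}\sum_jm'_j\,\frac{a_j+a_{j+1}}2 .
\]
Replace $a$ by the homologous cycle that runs with half its weight along each side of each edge.
It meets the graph only in small discs around the vertices, and it leaves such a disc through corner $j$ with weight $(a_j+a_{j+1})/2$.
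The function $m'$ on the corners drops by $b_j$ across half-edge $j$.
So the sum is the signed number of crossings of $a$ with $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
Propositions~\ref{prop:distance} and~\ref{prop:glue} and Lemma~\ref{lem:null} give the bijection on a set of full measure.
Give $H^1(\Xbar;\R)$ the bracket defined by the intersection form. This form is unimodular, so its Liouville measure is $\rmd h$.
By Proposition~\ref{prop:brackets} and (F1)--(F3), $\mathsf{Glue}$ is a Poisson map from $\A_\map(\LL)$ to the product of Teichm\"uller space and $H^1(\Xbar;\R)$, for a suitable sign on each factor.
Both sides are symplectic and have the same dimension.
So $\mathsf{Glue}$ is a local symplectomorphism, and it identifies $\Vol_\map$ with $\nu$.
\end{proof}

\section{Surfaces without an origin}\label{sec:noorigin}

In this section $g\ge1$. The unit sphere of the comass norm carries its $(2g-1)$-dimensional Hausdorff measure.
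We write $\|a\|=\max\{h(a):\|h\|\le1\}$ for the stable norm of a homology class, so that $\|a\|\le|c|$ for every closed curve $c$ of class $a$.

\subsection{Almost every class has a geodesic source}

\begin{lemma}\label{lem:facet}
For every $\X$, almost every $h$ of norm one lies in the relative interior of a $(2g-1)$-dimensional face $\{h(a)=\|a\|\}$ of the unit ball, with $a\in H_1(\Xbar;\Z)$ primitive.
\end{lemma}

\begin{proof}
We first show that for every $h$ of norm one there are a constant $C$ and, for all large $m$, integer classes $a_m$ with
\begin{equation}\label{eq:approx}
h(a_m)>0,\qquad\|a_m\|\le m^C,\qquad0\le\|a_m\|-h(a_m)\le e^{-m/C}.
\end{equation}
By Lemma~\ref{lem:compact} there is a bounded line $c$ for some potential.
If $c$ is periodic, take its class.
Otherwise $c$ is simple by $(*)$.
Its closure is a union of lines and so contains no cone point.
Cover the closure by a finite simplicial complex of small geodesic triangles with no vertex on $c$.
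The number of edges crossed by a long subarc of $c$ is comparable to its length.

Consider a simple subarc that starts and ends on edges and crosses $m$ edges.
The sequence of edges it crosses is determined by the number of its segments in each corner of each triangle, together with the positions of its endpoints among the crossing points.
So only polynomially many sequences occur, as in \cite{BS}.
Hence a segment of $c$ of polynomial length contains two subarcs with the same sequence, separated along $c$ by length at least one.
They are opposite sides of an immersed convex geodesic quadrilateral whose other two sides have bounded length.
Their lengths are comparable to $m$, so they come exponentially close to each other.
Closing $c$ there gives a curve of polynomial length, at least one, and of exponentially small defect. Its class satisfies \eqref{eq:approx}.

If the $a_m$ are eventually multiples of one primitive class $a$ with $h(a)>0$, then \eqref{eq:approx} gives $h(a)=\|a\|$.
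Otherwise $a_m$ and $a_{m+1}$ are linearly independent for infinitely many $m$.
Fix $C$, and put $R=(m+1)^C$ and $\varepsilon=e^{-m/C}$.
Let $a,a'$ be independent integer classes of norm at most $R$.
One of their $2\times2$ minors has absolute value at least one.
So the classes $h$ with $|h(a)-\|a\||\le\varepsilon$ and $|h(a')-\|a'\||\le\varepsilon$ lie within $O(R\varepsilon)$ of an affine subspace of codimension two.
This part of the unit sphere is covered by $O((R\varepsilon)^{2-2g})$ balls of radius $R\varepsilon$.
By convexity each ball contains measure $O((R\varepsilon)^{2g-1})$ of the sphere.
Summing over the $O(R^{4g})$ pairs gives measure $O(R^{4g+1}\varepsilon)$, which is summable in $m$.

By the Borel--Cantelli lemma, applied for each integer $C$, almost every $h$ lies on one of the countably many faces $\{h(a)=\|a\|\}$.
Faces of lower dimension and relative boundaries of faces are null.
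\end{proof}

\begin{lemma}\label{lem:equal}
Almost no $\X$ has two disjoint, homologous, non-separating simple closed geodesics of equal length.
\end{lemma}

\begin{proof}
Two such geodesics $\gamma,\gamma'$ cut $\X$ into two pieces. By Gauss--Bonnet neither piece is an annulus without cone points.
So the holonomy of neither piece has an infinitesimal centralizer.
By the Mayer--Vietoris sequence with coefficients in $\mathfrak{sl}(2,\R)$, the infinitesimal twists along $\gamma$ and $\gamma'$ are then linearly independent.
By (F2), the difference of the two length functions has non-zero differential at $\X$.
These surfaces therefore lie in countably many smooth hypersurfaces.
\end{proof}

\begin{proposition}\label{prop:source}
If $\X$ has no pair of geodesics as in Lemma~\ref{lem:equal} and $h$ is as in Lemma~\ref{lem:facet}, then $(\X,h)$ has a distance function with a geodesic source.
\end{proposition}

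\begin{proof}
For all small $h'$ with $h'(a)=0$ we have $\|h\pm h'\|=1$. So the defect of a closed curve $c$ is at least $|h'(c)|$.
Let $h'$ run through a small multiple of an integer basis of the annihilator of $a$.
We obtain an $\varepsilon>0$ such that
\begin{equation}\label{eq:gap}
\text{every closed curve of defect less than $\varepsilon$ has its class in }\Z a .
\end{equation}
If the curve is also simple and $h$ is positive on it, its class is primitive and hence equal to $a$.

\emph{Step 1: the geodesic $\gamma$.}
Take any potential and a bounded calibrated path $c$ that is infinite in one direction. Let $y$ be an accumulation point in that direction.
We claim that $y$ lies on a simple closed geodesic of class $a$ and defect zero.
This is clear if $c$ is periodic, so let $c$ be simple.
A limit of translates of $c$ is a line through $y$. Let $\sigma$ be a short geodesic segment through $y$ orthogonal to this line.
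Then $c$ crosses $\sigma$ infinitely often, and far enough along $c$ it does so almost orthogonally, by $(*)$ and compactness.
The arc of $c$ between two consecutive crossings, closed along $\sigma$, is a simple closed curve.
Its defect is at most $2|\sigma|$, and its length is bounded below independently of $\sigma$.
So for short $\sigma$ it has class $a$ and length at most $h(a)+2|\sigma|$.
As $\sigma$ shrinks, a subsequence converges to a calibrated loop through $y$ of class $a$. By $(*)$ it is a simple closed geodesic.

Two distinct geodesics of this kind would be disjoint by $(*)$ and would both have length $h(a)$.
So there is at most one, and by Lemma~\ref{lem:compact} there is exactly one. Call it $\gamma$. It does not depend on the potential.

\emph{Step 2: $\gamma$ is the only bounded line.}
By Step 1 and $(*)$, any other bounded line $c$ is disjoint from $\gamma$. It spirals out of $\gamma$ and back into $\gamma$, both times in the direction of $\gamma$.
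An outgoing and an incoming spiral on the same side of $\gamma$ cross each other, contrary to $(*)$.
If they are on opposite sides, close a long segment of $c$ by a very short arc across $\gamma$.
This gives a closed curve of arbitrarily small defect whose intersection number with $a$ is $\pm1$, contrary to \eqref{eq:gap}.

\emph{Step 3: the distance function.}
Fix $o\in\gamma$ and let $F$ be the potential given by $f=f_{\{o\}}$, so that $f(o)=0$.
For $x\in\X$ take paths from $o$ to $x$ with defect tending to zero, preceded by more and more turns around $\gamma$.
By Lemma~\ref{lem:compact}, $f\le f(x)+C+1$ along any path that ends at $x$ and has defect at most one.
Since $f$ is proper, these paths stay in a compact set, and a subsequence converges to a ray ending at $x$.
For the same reason all rays ending in a compact set $K$ stay in one compact set.

Let $U$ be any collar of $\gamma$.
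Suppose that rays ending in $K$ were outside $U$ at times tending to $-\infty$. A limit of their translates would be a bounded line other than $\gamma$.
So they all lie in $U$ before some time $-T$.

It remains to identify $F$ near $\gamma$.
By $(*)$, rays whose endpoints tend to a point of $\gamma$ converge to $\gamma$ on $[-T,0]$.
So a ray that ends close enough to $\gamma$ lies entirely in $U$. It then lifts to a geodesic issuing from the backward endpoint of $\gamma$.
Let $b$ be a Busemann function of that point.
The function $F-b$ is single-valued and continuous on $U$, and it is constant on $\gamma$ and along each of these rays.
So it is constant on a smaller collar, which is the required source.
\end{proof}

\subsection{The measure}

We use the following remark twice.
Suppose that functions $(q,\ell,t)$ on a symplectic manifold are as many as its dimension, that the $q$ have Darboux brackets and commute with $\ell$, and that $\{t,\ell\}=\pm1$.
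Expanding along the row of $\ell$ shows that the matrix of their brackets has Pfaffian $\pm1$.
So they are local coordinates, and the Liouville measure is $\rmd q\,\rmd\ell\,\rmd t$.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Write $h=rh_1$ with $\|h_1\|=1$.
By Proposition~\ref{prop:source} and Lemma~\ref{lem:null}, almost every $(\X,h_1)$ has a geodesic source and a generic spine.
Proposition~\ref{prop:glue} then gives the bijection.

The cut surface $\X'$ has two new boundaries of length $\ell$.
Let $q$ be local Darboux coordinates along the symplectic leaves for $\X'$. Locally we choose the zero of the twist to depend only on $\X'$.
By (F2) and the remark,
\[
\Vol_\WP=\rmd q\,\rmd\ell\,\rmd\tau .
\]

Choose an edge $e$ that separates the two faces. Let $\beta$ be a loop that crosses $\gamma$ once and crosses the spine only once, in $e$.
Choose cycles $a_1,\dots,a_{2g-2}$ of the spine that form a symplectic basis for the homology of the genus-$(g-1)$ surface of $\map$.
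Then $\gamma,\beta,a_1,\dots,a_{2g-2}$ is a basis of $H_1(\Xbar;\Z)$.
Put $t=h_1(\beta)$, which for fixed $\tau$ is a function on the polytope.

By Proposition~\ref{prop:brackets}, the functions $(q,H_{a_i})$ on the polytope have Darboux brackets and commute with $\ell$.
The Hamiltonian flow of $\ell$ fixes all shears, and therefore fixes $\X'$ and $\X$.
It moves a half-shear $s$ of $e$ at speed $\pm\frac12$.
Develop $\X$ along $\beta$, so that $F=b_u$ before $e$ and $F=b_{u'}$ after it.
The holonomy $\varrho$ of $\beta$ satisfies $b_{u'}\circ\varrho=b_u+t$.
Along the flow we may keep $\varrho$, $u$ and the third vertex $p$ fixed, and then $u'$ is $e^{t/2}$ times a fixed vector.
Hence $s=\pm t/2+\text{const}$, and $\{t,\ell\}=\pm1$.
By the remark,
\[
\Vol_\map=\rmd q\,\rmd\ell\,\rmd t\prod_i\rmd H_{a_i}.
\]
Finally, $h$ has coordinates $(r\ell,rt,rH_{a_i})$ in our basis. For fixed $\X$ this gives
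\[
\rmd h=\ell\,r^{2g-1}\,\rmd r\,\rmd t\prod_i\rmd H_{a_i}.
\]
The three displayed formulas prove the theorem.
\end{proof}

We integrate over $r$ and $\tau$ and use the symmetry that exchanges the faces. This gives
\begin{equation}\label{eq:second}
W_{g,n}(\LL)=\frac1{4g}\sum_{\map\in\Maps^{(2)}_{g-1}(\LL)}\frac1{|\Aut\map|}\int_{\A_\map(\LL)}\ell^2\,\rmd\!\Vol_\map .
\end{equation}

\section{Computation of the volumes}\label{sec:volumes}

\subsection{Inclusion--exclusion}\label{sec:incl}

As in \cite[Section~4.1]{BMZ}, we expand the conditions $\varphi+\varphi'<\pi$ on the edges by inclusion--exclusion.
This gives a sum over sets $\mathsf A$ of edges, with sign $(-1)^{|\mathsf A|}$, in which we impose $\varphi+\varphi'>\pi$ on $\mathsf A$ and nothing on the other edges.
Only sets with no edge at a cusp or funnel contribute.

The edges of $\mathsf A$ join the inner vertices and cone points into connected \emph{clusters}.
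Consider a cluster with $p$ inner vertices, a set $B$ of cone points and $e$ edges of $\mathsf A$. Call its $k$ remaining half-edges \emph{legs}.
Define the \emph{slack} of an edge of the cluster as $\varphi+\varphi'-\pi$, and that of a leg as $\varphi$.
The slacks are positive and have sum $\pi p+\sum_{i\in B}\theta_i/2-\pi e$.
This forces $e<p+|B|$. So the cluster is a tree, $p=k+|B|-2$, and the sum of the slacks is $\theta_B/2>0$.
In particular $B$ is a block.
Moreover $k\geq1$. Otherwise the cluster would be a whole one-face map of genus $0$, and $\theta_B>0$ would contradict our assumption on the angles.

There are $2p+1$ slacks.
The angle of a half-edge at an inner vertex equals the sum of the slacks in the branch to which it points, including its own, plus $\pi-\theta_i/2$ for each cone point in that branch.
So every choice of positive slacks with sum $\theta_B/2$ gives positive angles.
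If we root the cluster at a leg, this change of variables is triangular with unit diagonal.
The cluster therefore contributes a simplex, with signed volume
\[
(-1)^{p+|B|-1}\,2^p\,\frac{(\theta_B/2)^{2p}}{(2p)!}.
\]

Now contract each cluster to a vertex of degree $k$ and \emph{type} $B$. This preserves the genus and the faces.
To undo the contraction, we insert the labelled cone points into the corners in one of $(p+1)!/(k-1)!$ ways, and then choose one of the $(2p)!/(p!(p+1)!)$ trivalent plane trees on these $p+2$ leaves.
So the total weight of the vertex is
\begin{equation}\label{eq:weight}
\frac{t_{k-1}(B)}{(k-1)!}.
\end{equation}
A funnel vertex $i$ has volume $2^{k-1}(L_i/2)^{2k-2}/(k-1)!^2$, which is \eqref{eq:weight} for $B=\{i\}$.
The same formula gives a cusp weight one if $k=1$ and zero otherwise.

We need one enumerative result, due to Walsh and Lehman \cite{WL}; see also \cite{GS}.
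Let $\sum_id_i=4g-2+m$. The number of one-face maps of genus $g$ with $m$ labelled vertices of degrees $d_i+1$, counted with weight $1/|\Aut|$, is
\begin{equation}\label{eq:WL}
\frac{(2g-2+m)!}{4^g}\sum_{g_1+\dots+g_m=g}\ \prod_{i=1}^m\frac1{2g_i+1}\binom{d_i}{2g_i}
=\langle\tau_0\tau_{d_1}\cdots\tau_{d_m}\rangle_g\prod_{i=1}^md_i! .
\end{equation}
The equality is the multinomial expansion of \eqref{eq:gjv}.

\begin{proof}[Proof of Theorem~\ref{thm:volume} in the presence of a cusp]
Take the cusp as the origin. Its factor in \eqref{eq:volume} is $\tau_0$.
By Theorem~\ref{thm:cusp}, the volume is the sum over contracted one-face maps of the product of the weights \eqref{eq:weight}.
The non-empty types form a partition $\Pi$.
We label the vertices of type $\emptyset$ and divide by the factorial of their number. Then \eqref{eq:WL} gives \eqref{eq:volume}.
\end{proof}

\subsection{Height differences at a vertex}

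To evaluate \eqref{eq:second} we apply the same expansion to the integral of $\ell^2$. The heights have only logarithmic singularities, so all terms are finite.

In each cluster, add constants to the heights at its vertices so that the two heights of every contracted edge agree. This does not change $\ell$.
Then, up to an overall sign, $\ell$ is the sum over the contracted vertices of
\[
D=\sum_jm_j(d_{j+1}-d_j),
\]
where $m_j=1$ if corner $j$ lies in the first face and $m_j=0$ otherwise.
For a given contracted map the signed measure is a product over the vertices.
All ways of undoing the contraction of a vertex have the same signed volume.
So its factor is \eqref{eq:weight} times a probability measure, namely a uniform choice among these ways together with uniform labels. We write $\E$ for the expectation.

\begin{lemma}\label{lem:variance}
Consider a vertex of type $B$ and degree $k$, and two distinct legs $i,j$ that split its corners into intervals of sizes $a$ and $b$. Then
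\[
\E[d_j-d_i]=0,\qquad\E[(d_j-d_i)^2]=\frac{\pi^2}3+\frac{x_B}{k+|B|-1}\,\frac{ab}{k(k+1)} .
\]
\end{lemma}

The proof refines the computations of \cite[Sections~5.3 and~5.4]{BMZ} by keeping track of $a$ and $b$ and allowing cone points.

\begin{proof}
\emph{Funnel vertices.}
Take $i=1$ and $j=a+1$. By \eqref{eq:height}, $d_j-d_i=V-V'$, where
\[
V=v_1+\dots+v_a,\qquad V'=w_1+\dots+w_a+\log\frac{1-e^{-w_1}}{1-e^{-w_{a+1}}}
\]
are independent.
For $|u|<1<z$, the integrals over $w_1$ and $w_{a+1}$ below are Beta integrals, and
\[
\int_{\R_{>0}^k}e^{-z\sum w_l-uV'}\rmd w
=\frac{\mathrm B(z+u,1-u)\,\mathrm B(z,1+u)}{(z+u)^{a-1}z^{b-1}}
=\frac{\pi u}{\sin\pi u}\,\frac1{(z+u)^az^b}.
\]
The last fraction is the corresponding integral for $V$.
Uniqueness of the Laplace transform in $z$ gives $\E e^{-uV'}=\frac{\pi u}{\sin\pi u}\E e^{-uV}$.
So $V'$ has the same mean as $V$, and its variance is larger by $\pi^2/3$.
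The variance of $V$ is $(L/2)^2ab/(k^2(k+1))$, where $L$ is the length of the funnel. The claim follows.

\emph{Clusters.}
Let the path from leg $i$ to leg $j$ have $N$ inner vertices.
At the $l$th one, let $\alpha_l$ be the angle pointing towards $i$ and $\pi-\beta_l$ the angle pointing towards $j$.
The intervals $[\alpha_l,\beta_l]$ are disjoint and lie in increasing order in $(0,\pi)$.
Their lengths are the angles of the side branches, and the $N+1$ gaps are the slacks along the path.
Let $I$ be the union of the intervals and $\sigma=\pi-|I|$. Then
\[
d_j-d_i=\sum_l\log\frac{\sin\beta_l}{\sin\alpha_l}=\int_I\cot t\,\rmd t .
\]
View $I$ in the circle $\R/\pi\Z$.
Permuting the side branches cyclically, each keeping its side, preserves $a$, $b$ and the measure.
So, given $I$ up to rotation, the point $0$ is uniformly distributed in the complement of $I$.

We now use a classical argument \cite{SW}.
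The function $\int_I\cot(t-z)\,\rmd t-\rmi\pi$ is holomorphic and $\pi$-periodic in the upper half-plane, and tends to $-\rmi\sigma$ at $\rmi\infty$.
Its boundary values are real on $I$. Off $I$ they equal $Y(z)-\rmi\pi$, where $Y(z)=\int_I\cot(t-z)\,\rmd t$ is real.
Its singularities are logarithmic, so its square and cube satisfy the mean value property.
Taking imaginary parts shows that, on the complement of $I$, the function $Y$ has mean zero and mean square $(\pi^2-\sigma^2)/3$.
Therefore
\begin{equation}\label{eq:sw}
\E[d_j-d_i]=0,\qquad\E[(d_j-d_i)^2]=\frac{\pi^2-\E\sigma^2}3 .
\end{equation}
Since $\sigma$ is a sum of $N+1$ of the $2p+1$ coordinates of a uniform point in a simplex,
\begin{equation}\label{eq:dirichlet}
\E\sigma^2=\frac{\theta_B^2}4\,\frac{\E[(N+1)(N+2)]}{(2p+1)(2p+2)} .
\end{equation}

Let $a',b'$ be the numbers of corners on the two sides after the cone points have been inserted, so that $a'+b'=p+2$.
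Rooted binary trees, counted by leaves, have generating function $C(r)=(1-\sqrt{1-4r})/2$.
So the sum of $(N+1)(N+2)$ over all trivalent trees is the coefficient of $r_1^{a'-1}r_2^{b'-1}$ in
\[
\frac2{(1-C(r_1)-C(r_2))^3}=\frac{16}{(\sqrt{1-4r_1}+\sqrt{1-4r_2})^3}
=12\int_0^1\frac{t(1-t)\,\rmd t}{(1-4tr_1-4(1-t)r_2)^{3/2}} .
\]
We expand the integrand using $[r^p](1-4r)^{-3/2}=(2p+1)\binom{2p}p$ and divide by the number of trees. This gives
\[
\E[(N+1)(N+2)\mid a',b']=12(2p+1)\,\frac{a'b'}{(p+2)(p+3)} .
\]
Inserting one leaf into a uniformly chosen corner, out of $k$, multiplies the expected value of $ab$ by $(k+2)/k$.
By induction, $\E[a'b']/((p+2)(p+3))=ab/(k(k+1))$.
With \eqref{eq:dirichlet} we obtain
\[
\frac{\E\sigma^2}3=\frac{\theta_B^2}{2(p+1)}\,\frac{ab}{k(k+1)} .
\]
Since $x_B=-\theta_B^2/2$ and $p+1=k+|B|-1$, the claim follows from \eqref{eq:sw}.
\end{proof}

\subsection{Summing over two-face maps}

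\begin{proof}[Proof of Theorem~\ref{thm:volume} for $g\ge1$]
By Lemma~\ref{lem:variance} each $D$ has mean zero, so $\E\ell^2$ is the sum of $\E D^2$ over the vertices.
Now $\E D^2$ is a quadratic form in $(m_j)$, and by polarization it is determined by the values $\E(d_j-d_i)^2$. Hence
\[
\E D^2=\frac{\pi^2}6\sum_j(m_j-m_{j-1})^2+\frac{x_B}{k+|B|-1}\,\frac{k\sum_jm_j^2-(\sum_jm_j)^2}{k(k+1)} ,
\]
because the right side takes these values on indicator functions of intervals and is unchanged by adding a constant to $(m_j)$.

Let the vertex have $a$ corners in the first face and $b$ in the second. Then the last numerator is $ab$.
So the second term replaces the weight \eqref{eq:weight} by
\begin{equation}\label{eq:marked}
ab\,\frac{t_k(B)}{(k+1)!} .
\end{equation}
The first terms contribute $\pi^2/3$ for each edge that separates the faces.
Since $t_2(\emptyset)=2\pi^2$, this is exactly the weight \eqref{eq:marked} of a vertex of type $\emptyset$ and degree two inserted on that edge.
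By \eqref{eq:second}, $4gW_{g,n}(\LL)$ is therefore a sum over two-face maps of genus $g-1$ with one marked vertex. The marked vertex has weight \eqref{eq:marked} and the others have weight \eqref{eq:weight}.

The factor $ab$ counts the choices of one corner in each face at the marked vertex.
Split the vertex at these two corners.
This merges the faces and gives a one-face map of genus $g-1$ with an ordered pair of vertices, of degrees $k',k''\ge1$ with $k'+k''=k$, each with a marked corner.
The operation is a bijection, whose inverse glues the two vertices at their marked corners.

Label the vertices $1,\dots,m$ and collect the terms with weight $\prod_jt_{d_j}(B_j)$.
In them the marked vertex $i$ has degree $d_i$, and each other vertex $j$ has degree $d_j+1$.
By \eqref{eq:WL}, formula \eqref{eq:volume} follows from the identity
\begin{equation}\label{eq:identity}
\sum_{i=1}^m\ \sum_{\substack{k'+k''=d_i\\k',k''\geq1}}\frac{k'!\,k''!}{(d_i+1)!}
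\Bigl\langle\tau_0\tau_{k'-1}\tau_{k''-1}\prod_{j\ne i}\tau_{d_j}\Bigr\rangle_{g-1}
=4g\,\langle\tau_{d_1}\cdots\tau_{d_m}\rangle_g .
\end{equation}
To prove it, multiply the left side by $\prod_js_j^{d_j}$ and sum over the $d_j$.
By the Beta integral and \eqref{eq:gjv}, the result is
\[
\Bigl(\sum_js_j\Bigr)^{2g-3+m}[z^{2g}]\sum_i\frac{z^2}{s_i}\int_0^{s_i}u(s_i-u)\,\Sh(zu)\,\Sh(z(s_i-u))\,\rmd u\ \prod_{j\ne i}\Sh(zs_j).
\]
The integral with its prefactor is
\[
\frac4s\int_0^s\sinh\frac{zu}2\,\sinh\frac{z(s-u)}2\,\rmd u=2\Bigl(\cosh\frac{zs}2-\Sh(zs)\Bigr)=2z\,\partial_z\Sh(zs),\qquad s=s_i .
\]
So the sum over $i$ equals $2z\,\partial_z\prod_j\Sh(zs_j)$. This operator multiplies the coefficient of $z^{2g}$ by $4g$, which proves \eqref{eq:identity}.
\end{proof}

For $g\ge1$ and a surface with a cusp we have now derived \eqref{eq:volume} twice, once from each bijection.

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
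The series of $J_1$ gives $\sum_dt_d(\emptyset)r^d/d!=r-Z(r)$. Moreover $e^{ys}\Sh(zs)$ is the mean of $e^{rs}$ over $r\in[y-z/2,y+z/2]$. Hence
\[
\Phi(y,z):=\sum_dt_d(\emptyset)\,[s^d]\,e^{ys}\Sh(zs)=y-\frac1z\int_{y-z/2}^{y+z/2}Z(r)\,\rmd r .
\]
By \eqref{eq:gjv}, $\langle T_\emptyset^m\rangle_g=(2g-3+m)!\,[y^{2g-3+m}z^{2g}]\,\Phi^m$.
Divide by $m!$ and sum over $m$, using
\[
\sum_{m\ge0}\frac{(2g-3+m)!}{m!}\,\frac{\Phi^m}{y^{2g-2+m}}=(2g-3)!\,(y-\Phi)^{2-2g}.
\]
This holds as a power series in $z$ whose coefficients are Laurent series in $y$, because $\Phi=O(y^2)+O(z^2)$.
The power of $\pi$ follows from the homogeneity of \eqref{eq:volume}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} {\sc J.~S. Birman and C.~Series}, {\em Geodesics with bounded intersection number on surfaces are sparsely distributed}, Topology, 24 (1985), pp.~217--225.

\bibitem{BDG} {\sc J.~Bouttier, P.~Di~Francesco, and E.~Guitter}, {\em Planar maps as labeled mobiles}, Electron. J. Combin., 11 (2004), Research Paper 69.

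\bibitem{BE} {\sc B.~Bowditch and D.~Epstein}, {\em Natural triangulations associated to a surface}, Topology, 27 (1988), pp.~91--117.

\bibitem{BC} {\sc T.~Budd and N.~Curien}, {\em Random punctured hyperbolic surfaces \& the Brownian sphere}, arXiv:2508.18792 (2025).

\bibitem{BMZ} {\sc T.~Budd, T.~Meeusen, and B.~Zonneveld}, {\em A tree bijection for the moduli space of genus-$0$ hyperbolic surfaces with boundaries}, arXiv:2512.09722 (2025).

\bibitem{CEG} {\sc R.~Canary, D.~Epstein, and P.~Green}, {\em Notes on notes of Thurston}, in Analytical and Geometric Aspects of Hyperbolic Space, Cambridge Univ. Press, 1987, pp.~3--92.

\bibitem{CMS} {\sc G.~Chapuy, M.~Marcus, and G.~Schaeffer}, {\em A bijection for rooted maps on orientable surfaces}, SIAM J. Discrete Math., 23 (2009), pp.~1587--1611.

\bibitem{CP} {\sc L.~Chekhov and R.~C. Penner}, {\em On quantizing Teichm\"uller and Thurston theories}, arXiv:math/0403247 (2004).

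\bibitem{Fathi} {\sc A.~Fathi}, {\em Th\'eor\`eme KAM faible et th\'eorie de Mather sur les syst\`emes lagrangiens}, C. R. Acad. Sci. Paris S\'er. I, 324 (1997), pp.~1043--1046.

\bibitem{Fock} {\sc V.~Fock}, {\em Dual Teichm\"uller spaces}, arXiv:dg-ga/9702018 (1997).

\bibitem{Goldman} {\sc W.~M. Goldman}, {\em Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math., 85 (1986), pp.~263--302.

\bibitem{GJV} {\sc I.~P. Goulden, D.~M. Jackson, and R.~Vakil}, {\em Towards the geometry of double Hurwitz numbers}, Adv. Math., 198 (2005), pp.~43--92.

\bibitem{GS} {\sc A.~Goupil and G.~Schaeffer}, {\em Factoring $n$-cycles and counting maps of given genus}, European J. Combin., 19 (1998), pp.~819--834.

\bibitem{GHJW} {\sc K.~Guruprasad, J.~Huebschmann, L.~Jeffrey, and A.~Weinstein}, {\em Group systems, groupoids, and moduli spaces of parabolic bundles}, Duke Math. J., 89 (1997), pp.~377--412.

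\bibitem{LL} {\sc W.~Y. Lam and C.~O.~R. Lutz}, {\em Ideal polyhedral surfaces with prescribed cusped hyperbolic metric and their degeneration}, arXiv:2611.15708 (2026).

\bibitem{Massart} {\sc D.~Massart}, {\em Stable norms of surfaces: local structure of the unit ball at rational directions}, Geom. Funct. Anal., 7 (1997), pp.~996--1010.

\bibitem{Miermont} {\sc G.~Miermont}, {\em Tessellations of random maps of arbitrary genus}, Ann. Sci. \'Ec. Norm. Sup\'er., 42 (2009), pp.~725--781.

\bibitem{Mir07} {\sc M.~Mirzakhani}, {\em Weil--Petersson volumes and intersection theory on the moduli space of curves}, J. Amer. Math. Soc., 20 (2007), pp.~1--23.

\bibitem{Mir08} {\sc M.~Mirzakhani}, {\em Growth of the number of simple closed geodesics on hyperbolic surfaces}, Ann. of Math., 168 (2008), pp.~97--125.

\bibitem{Mondello} {\sc G.~Mondello}, {\em Poisson structures on the Teichm\"uller space of hyperbolic surfaces with conical points}, Contemp. Math., 510 (2010), pp.~307--329.

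\bibitem{PP} {\sc A.~Papadopoulos and R.~C. Penner}, {\em The Weil--Petersson K\"ahler form and affine foliations on surfaces}, arXiv:math/0306370 (2003).

\bibitem{Penner} {\sc R.~C. Penner}, {\em The decorated Teichm\"uller space of punctured surfaces}, Comm. Math. Phys., 113 (1987), pp.~299--339.

\bibitem{SW} {\sc E.~M. Stein and G.~Weiss}, {\em An extension of a theorem of Marcinkiewicz and some of its applications}, J. Math. Mech., 8 (1959), pp.~263--284.

\bibitem{Thurston} {\sc W.~P. Thurston}, {\em Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039 (1998).

\bibitem{WL} {\sc T.~R.~S. Walsh and A.~B. Lehman}, {\em Counting rooted maps by genus I}, J. Combin. Theory Ser. B, 13 (1972), pp.~192--218.

\bibitem{Zon} {\sc B.~Zonneveld}, {\em A tree bijection for cusp-less planar hyperbolic surfaces}, arXiv:2512.10673 (2025).

\end{thebibliography}

\end{document}
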